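\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\E{{\mathbb{E}}}
\def\F{{\mathcal{F}}}
\def\Jc{{\mathcal{J}}}
\def\Dc{{\mathcal{D}}}
\def\Cc{{\mathcal{C}}}
\def\Sf{{\mathfrak S}}
\def\fhat{{\widehat{f}}}
\def\ghat{{\widehat{g}}}
\def\phihat{{\widehat{\varphi}}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

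\begin{document}

\title{Invariance of a Shift-Invariant Space in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42C15; Secondary 42A65, 42C40, 43A45}

\keywords{Dimension function, extra invariance, fiber space,
shift-invariant space, spectral synthesis, Zak transform}


\begin{abstract}
A shift-invariant space may admit translations other than the integer ones.
In $L^2$, Aldroubi, Cabrelli, Heil, Kornelson, and Molter detected these
translations by frequency cutoffs and, for finitely generated spaces, by a
rank identity that must hold almost everywhere.
This paper treats $L^p(\R^d)$, $1\le p<\infty$.
The cutoff criterion is proved for every shift-invariant space, with smooth
cutoffs when $p=1$.
For generators of H\"older regularity greater than $d\,|1/p-1/2|$ in
frequency, extra invariance is shown to hold exactly when the set where the
rank identity fails supports no nonzero distribution with Fourier
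coefficients in $\ell^{p/(p-1)}$, provided that $p\ge 2d/(d+3)$ and
$(p,d)\ne(1,3)$.
Both the regularity exponent and the range of $p$ are sharp.
For principal spaces no restriction on $p$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace of $L^p(\R^d)$ is called a \emph{shift-invariant space}
(SIS) when every translation by a point of $\Z^d$ maps it into itself.
Given a closed subgroup $M$ of $\R^d$ containing $\Z^d$, we would like to
tell from the space, or from its generators, whether it is also
$M$-invariant.

For $p=2$ this is well understood.
Aldroubi, Cabrelli, Heil, Kornelson, and Molter \cite{ACHKM10} proved that a
SIS in $L^2(\R)$ is $\frac1n\Z$-invariant if and only if it is preserved by
the frequency cutoffs $P_k$ to the sets $[k,k+1)+n\Z$.
For a space with a finite set $\Phi$ of generators, they showed that this is
equivalent to the identity between Gramians
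\begin{equation}\label{rank}
\rank[G_\Phi(\omega)] = \sum_{k=0}^{n-1}\rank[G_{P_k\Phi}(\omega)]
\end{equation}
holding for almost every $\omega$.
Anastasio, Cabrelli, and Paternostro extended the characterization to $\R^d$
\cite{ACP11} and to locally compact abelian groups \cite{ACP10}.
See \cite{SW11}, \cite{BHM19} for principal spaces, \cite{CMP20} for group
actions, and \cite{ASW10}, \cite{TW11}, \cite{HNP15} for the uncertainty
principles that extra invariance entails.

All of these results concern Hilbert spaces, where one has orthogonal
projections and the range functions of \cite{Hel64}, \cite{dBDR94}.
When $p\ne2$ these tools are lost, and the answer itself changes.
For example, two Schwartz functions can generate a translation-invariant
subspace of $L^p(\R)$ for every $p>1$, and a subspace of $L^1(\R)$ that admits
only integer translations.

Let $q$ be the exponent conjugate to $p$, and put
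$$s = d\,\Bigl|\frac1p-\frac12\Bigr|.$$
Call a subset of the torus \emph{$p$-negligible} if it does not contain the
support of a nonzero distribution with Fourier coefficients in $\ell^q$.
For a Borel set, this means that it is empty when $p=1$ and that it has
measure zero when $p=2$.
We prove three things.

\begin{itemize}
\item
The cutoff criterion holds for every SIS in $L^p(\R^d)$, $1<p<\infty$, and
every $M$ (Theorem~\ref{cutoff}).
With smooth cutoffs it holds for $p=1$, and indeed for bounded representations
of locally compact abelian groups on arbitrary Banach spaces
(Proposition~\ref{abstract}).

\item
Suppose that the generators are finite in number and have H\"older regularity
$\alpha>s$ in frequency (Definition~\ref{class}), and that
\begin{equation}\label{range}
p \ge \frac{2d}{d+3}, \qquad (p,d)\ne(1,3).
\end{equation}
Then the space is $M$-invariant if and only if the rank identity holds outside
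a $p$-negligible set (Theorem~\ref{main}).
On the line and in the plane, \eqref{range} holds for all $p\ge1$.

\item
The rank criterion is false for every $0<\alpha<s$.
If \eqref{range} fails, then it is false even for Schwartz generators.
In the counterexamples with $p<2$, no condition on the fiber spaces can decide
invariance (Theorem~\ref{sharp}).
\end{itemize}

\noindent
For a single generator we remove the restriction \eqref{range}.
We also show that one compactly supported generator never produces extra
invariance, whatever the value of $p$.

To our knowledge, extra invariance has not been characterized before for any
$p\ne2$.
The structure of a finitely generated SIS in $L^p$ has been studied for
compactly supported generators \cite{Jia97} and for generators whose
translates form a $p$-frame \cite{AST01}.
We assume neither, and the main difficulty is that the rank may drop on an
arbitrary closed set.

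Negligible sets come from Wiener's problem on the span of all the translates
of one function, as treated by Beurling \cite{Beu51}, Pollard \cite{Pol51},
Herz \cite{Her57}, and Newman \cite{New64}.
Our description of a SIS by its fibers (Theorem~\ref{member}) is a matrix
version of their criterion.
Lev and Olevskii \cite{LO11} showed that some regularity is indispensable in
the scalar problem for $1<p<2$.
There, for integrable functions, any positive H\"older exponent suffices
\cite{Her57}.
To locate the threshold in our problem we extend to all $1\le p<2$ and all $d$
a theorem of Kahane \cite{Kah67} on H\"older functions without spectral
synthesis (Theorem~\ref{nonsynthesis}).

\section{Notation and Definitions}

Throughout, $1\le p<\infty$, the numbers $q$ and $s$ are as above,
$I=[0,1)^d$, and $\T^d=\R^d/\Z^d$.
We write $e_x(\omega)=e^{-2\pi i x\cdot\omega}$,
$\fhat(\omega)=\int f(x)e_x(\omega)\,dx$, and $T_\theta f(x)=f(x-\theta)$.
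Thus $(T_\theta f)^\wedge=e_\theta\fhat$.

For $\F\subseteq L^p(\R^d)$, the closed span in $L^p$ of the integer
translates of the elements of $\F$ is denoted by $\Sf_p(\F)$.

The letter $M$ denotes a closed subgroup of $\R^d$ containing $\Z^d$, and
$$M^*=\set{k\in\Z^d : k\cdot\theta\in\Z \text{ for all }\theta\in M}.$$
The dual group of $M$ is $\R^d/M^*$.

Let $A_r$ be the space of distributions on $\T^d$ whose Fourier coefficients
lie in $\ell^r(\Z^d)$, with the $\ell^r$ norm.
The bilinear pairing $\ip{V}{u}$ that extends $\int Vu$ identifies $A_q$ with
the dual of $A_p$.
Multiplication by an element of $A_1$ is bounded on each $A_r$.

The H\"older space on $\T^d$ is denoted by $C^\alpha$.
H\"older exponents are always positive and are never integers.
A function with compact support in an open cube of side at most $1$ is
identified with its periodization whenever it is used as a function on $\T^d$.

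\begin{definition}
A set $E\subseteq\T^d$ is \emph{$p$-negligible} if the only $V\in A_q$ with
$\supp V\subseteq E$ is $V=0$.
\end{definition}

A countable union of $p$-negligible $F_\sigma$ sets is $p$-negligible.
Indeed, if countably many closed sets cover $\supp V\ne\emptyset$, then by
Baire's theorem one of them contains a nonempty relatively open part of
$\supp V$, and so supports a nonzero smooth multiple of $V$.

\section{Characterization of $M$-Invariance}

In this section the SIS and its generators are arbitrary.

\subsection{Notation}

For a compactly supported function $u$ on $\R^d$, set
$$u^M=\sum_{k\in M^*}u(\cdot-k), \qquad u^\Z=\sum_{k\in\Z^d}u(\cdot-k).$$
If $u$ and $v$ vanish outside the same translate of $I$, then
\begin{equation}\label{per}
u^\Z\,v^M=(uv)^M.
\end{equation}

For $k\in\Z^d$, let $P_k$ be the Fourier multiplier with symbol
$(\chi_{I+k})^M=\chi_{I+k+M^*}$.
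It depends only on the coset $k+M^*$.

Fix a nonnegative $b\in C_c^\infty((-\frac12,\frac12)^d)$ whose translates
$b_l=b(\cdot-l)$, $l\in\frac12\Z^d$, sum to~$1$.
Let $Q_l$ be the multiplier with symbol $b_l^M$.
By Poisson summation, $b_l^M$ is the Fourier transform of a function in
$L^1(M)$, so $Q_l$ is bounded on every $L^p$.

\subsection{Preliminary results}

\begin{proposition}\label{abstract}
Let $G$ be a locally compact abelian group, $H$ a closed subgroup with $G/H$
compact, and $\pi$ a strongly continuous, uniformly bounded representation of
$G$ on a Banach space $X$.
Let $\Lambda\subseteq L^1(G)$ be a family whose Fourier transforms have no
common zero.
Assume that each of these transforms has compact support, and that the
$H^\perp$-translates of that support are pairwise disjoint.
Then a closed $H$-invariant subspace $S\subseteq X$ is $G$-invariant if and
only if $\pi(\lambda)S\subseteq S$ for all $\lambda\in\Lambda$, where
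$\pi(\lambda)=\int_G\lambda(\theta)\pi(\theta)\,d\theta$.
\end{proposition}

\begin{proof}
Necessity is clear.
For sufficiency, let $S'$ be the set of $f\in X$ with $\pi(\theta)f\in S$ for
all $\theta\in G$.
It is a closed $G$-invariant subspace of $S$.

Fix $\lambda\in\Lambda$ and $\theta\in G$, and write
$K=\supp\widehat\lambda$ and $e(\xi)=\overline{\xi(\theta)}$.
Since $H^\perp$ is discrete, there is a compact symmetric neighborhood $U$ of
$0$ such that the $H^\perp$-translates of $K+U+U$ are still disjoint.
The function $|U|^{-1}(e\chi_{K+U})*(e\chi_U)$ equals $e$ on $K$ and vanishes
off $K+U+U$.
Its $H^\perp$-periodization is a convolution of two $L^2$ functions on
$\widehat G/H^\perp=\widehat H$, so it equals $\widehat\nu$ for some
$\nu\in L^1(H)$.
Thus $\delta_\theta*\lambda=\nu*\lambda$.
For $f\in S$ we obtain
$$\pi(\theta)\pi(\lambda)f=\int_H\nu(h)\,\pi(h)\pi(\lambda)f\,dh\in S.$$

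Hence the closed ideal $\set{\lambda\in L^1(G):\pi(\lambda)f\in S'}$ contains
$\Lambda$.
By Wiener's Tauberian theorem it is all of $L^1(G)$, and an approximate
identity gives $f\in S'$.
\end{proof}

\begin{lemma}\label{box}
Let $1<p<\infty$, and let $w$ be the product of a smooth $\Z^d$-periodic
function and the periodized characteristic function of a box with sides
parallel to the axes.
Then the multiplier with symbol $w$ is bounded on $L^p(\R^d)$ and preserves
every SIS.
\end{lemma}

\begin{proof}
By M.~Riesz's theorem, multiplication by $w$ is bounded on $A_p$.
The Fej\'er means of $w$ have no larger multiplier norm and converge to $w$ in
$A_p$, so they converge strongly as operators on $\ell^p(\Z^d)$.
By dominated convergence they also converge strongly on
$L^p(\R^d)=L^p(I;\ell^p(\Z^d))$.
Each of them acts as a finite linear combination of integer translations.
\end{proof}

\subsection{Characterization of $M$-invariance in terms of subspaces and
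generators}

The choice $\F=S$ is allowed in the next theorem.
With $p=2$ and $d=1$ it gives the main theorem of \cite{ACHKM10}.

\begin{theorem}\label{cutoff}
Let $S=\Sf_p(\F)$ be a SIS in $L^p(\R^d)$.
Then statements {\rm(a)} and {\rm(b)} below are equivalent, and for
$1<p<\infty$ they are equivalent to {\rm(c)}.
\begin{enumerate}
\item[(a)] $S$ is $M$-invariant.
\item[(b)] $Q_l\F\subseteq S$ for every $l\in\frac12\Z^d$.
\item[(c)] $P_k\F\subseteq S$ for every $k\in\Z^d$.
\end{enumerate}
If these hold and $1<p<\infty$, then the spaces $U_k=P_kS$, $k\in\Z^d/M^*$,
are closed and $M$-invariant.
Their sum is direct and dense in $S$, and equals $S$ if $M$ is discrete.
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b).
Since $Q_l$ is bounded and commutes with translations, (b) says that
$Q_lS\subseteq S$.
Apply Proposition~\ref{abstract} with $G=M$ and $H=\Z^d$.

\medskip
(b) $\Leftrightarrow$ (c).
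Let $w_{k,l}$ be the $\Z^d$-periodized characteristic function of the box
$(I+k)\cap(l+[-\frac12,\frac12)^d)$.
By \eqref{per},
\begin{equation}\label{PQ}
(\chi_{I+k})^M=\sum_l w_{k,l}\,b_l^M,
\qquad
b_l^M=\sum_k w_{k,l}\,b_l^\Z\,(\chi_{I+k})^M,
\end{equation}
and both sums are finite.
By Lemma~\ref{box}, the first identity shows that $P_k$ is bounded and that
(b) implies (c).
The second shows that (c) implies (b).

\medskip
The $P_k$ are bounded projections that commute with translations, and those
of distinct cosets annihilate each other.
So the $U_k$ are closed, $M$-invariant, and independent.
Their closed span $S_1$ contains each $Q_lS$ by \eqref{PQ}.
For $f\in S$, Wiener's theorem applied to the ideal
$\set{\lambda\in L^1(M):\lambda*f\in S_1}$ gives $f\in S_1$.
If $M$ is discrete, the distinct $P_k$ are finite in number and sum to the
identity.
\end{proof}

\section{Finitely Generated Shift-Invariant Spaces and $M$-Invariance}

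To use Theorem~\ref{cutoff} one must decide whether a given function lies in
$S$.
We now do this in terms of the Fourier transforms of the generators.

\subsection{Notation}

The Zak transform of $f\in L^p(\R^d)$ is
$$Z_xf=\sum_{j\in\Z^d}f(x+j)\,e_j .$$
It identifies $L^p(\R^d)$ with $L^p(I;A_p)$.

\begin{definition}\label{class}
The class $\Cc^{p,\alpha}$ consists of those $f\in L^p(\R^d)$ such that
$Z_xf\in C^\alpha$ for almost every $x$ and
$\int_I\norm{Z_xf}_{C^\alpha}^p\,dx<\infty$.
\end{definition}

This class is invariant under all translations, because
$Z_x(T_\theta f)=Z_{x-\theta}f$ and $Z_{x-j}f=e_jZ_xf$ for $j\in\Z^d$.
It contains every $f$ such that
$$\sum_{j\in\Z^d}(1+|j|)^\alpha\,\norm{f}_{L^p(I+j)}<\infty.$$
By Poisson summation, it also contains every bandlimited $f\in L^p$ whose
Fourier transform is H\"older of order $\alpha$.

For $f\in\Cc^{p,\alpha}$ we have
\begin{equation}\label{zak}
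\fhat(\omega+k)=\int_I e_x(k)\,e_x(\omega)\,Z_xf(\omega)\,dx,
\qquad \omega\in\R^d,\ k\in\Z^d.
\end{equation}
So $\fhat$ is locally of class $C^\alpha$, and the \emph{fiber}
$\fhat_\omega=\set{\fhat(\omega+k)}_{k\in\Z^d}$ is defined at every $\omega$.
For $\Phi=\set{\varphi_1,\dots,\varphi_m}\subseteq\Cc^{p,\alpha}$, the
\emph{fiber space} is
$$\Jc_\Phi(\omega)=\Span\set{(\phihat_i)_\omega : i=1,\dots,m}.$$
For a coset $\sigma\in\Z^d/M^*$, let $\Jc_\Phi^\sigma(\omega)$ be the image of
$\Jc_\Phi(\omega)$ under multiplication by $\chi_\sigma$.

\begin{definition}
The \emph{defect set} of $\Phi$ is
$$\Delta_M(\Phi)=\Bigl\{\omega :
\dim\Jc_\Phi(\omega)\ne\sum_{\sigma\in\Z^d/M^*}\dim\Jc_\Phi^\sigma(\omega)
\Bigr\}.$$
It is $\Z^d$-periodic, and we regard it as a subset of $\T^d$.
\end{definition}

When the fibers are square summable, these dimensions are ranks of Gramians.
For $M=\frac1n\Z$ the defect set is then the set where \eqref{rank} fails.

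\subsection{Preliminary results}

If $p\le2$, $a>s$, and $0<\eps\le1$, then H\"older's inequality gives
\begin{equation}\label{bern}
\norm{v}_{A_p}\le C\eps^{-s}
\Bigl(\sum_{\xi\in\Z^d}(1+\eps|\xi|)^{2a}\,|\widehat v(\xi)|^2\Bigr)^{1/2}.
\end{equation}

We also need Hirschman's multiplier theorem \cite{Hir59}: \emph{if $\alpha>s$,
then multiplication by $u\in C^\alpha$ is bounded on $A_p$ and on $A_q$, with
norm at most $C\norm{u}_{C^\alpha}$.}
To recall the proof, write $u=\sum_j u_j$, where $u_j$ is a trigonometric
polynomial of degree at most $2^j$ and
$\norm{u_j}_\infty\le C2^{-j\alpha}\norm u_{C^\alpha}$.
Then $\norm{u_j}_{A_1}\le C2^{jd/2}\norm{u_j}_\infty$, so by interpolation
$u_j$ has multiplier norm at most $C2^{j(s-\alpha)}\norm u_{C^\alpha}$.
In particular $C^\alpha\subseteq A_p$.
Moreover, $A_q$ is a module over $C^\alpha$, with
$\ip{uV}{\psi}=\ip{V}{u\psi}$ and $\supp(uV)\subseteq\supp V$.

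Given a compact set $K\subseteq\T^d$, let $K_\eps$ be its
$\eps$-neighborhood.
Choose smooth functions $\kappa_\eps$, equal to $1$ on $K_\eps$ and supported
in $K_{3\eps}$, with $|\partial^\nu\kappa_\eps|\le C_\nu\eps^{-|\nu|}$.
A function of class $C^\alpha$ is \emph{flat} on a set if it vanishes there
together with its derivatives of order less than $\alpha$.
The next lemma refines the classical argument of Beurling and Pollard; see
\cite{Pol51}, \cite{Her57}, \cite{Kah70}.

\begin{lemma}\label{BP}
Let $\alpha>s$, and let $u\in C^\alpha$ vanish on $K$.
Assume that $u$ is flat on $K$ or that \eqref{range} holds.
Then $\norm{u\kappa_\eps}_{A_p}\le C\norm{u}_{C^\alpha}$, and
$u\kappa_\eps\to0$ weakly in $A_p$ as $\eps\to0$.
Consequently $uV=0$ for every $V\in A_q$ supported in $K$.
\end{lemma}

\begin{proof}
The last assertion follows from the others, since
$\ip{uV}{\psi}=\ip{V}{\psi u\kappa_\eps}$ for smooth $\psi$.
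We may assume that $u$ is real and $\norm u_{C^\alpha}\le1$.
Put $v=u\kappa_\eps$.

If $u$ is flat on $K$, Taylor's formula gives $\norm v_{C^\alpha}\le C$ and
$\norm v_\infty\le C\eps^\alpha$.
Hence $\norm v_{A_p}\le C\norm v_{C^{\alpha'}}\le C\eps^{\alpha-\alpha'}$ for
$s<\alpha'<\alpha$.
This also settles the case $s<1$, since we may then take $\alpha<1$.
If $p\ge2$, it suffices to note that $\norm v_{A_p}\le\norm v_\infty$.

By \eqref{range}, the remaining case is $p<2$ and $1\le s\le\frac32$, with
$p>1$ if $s=\frac32$.
Decreasing $\alpha$, we assume that $s<\alpha<2$ and $\alpha\ne\frac32$.
Let
$$B(\omega)=\bigl(\eps|\nabla u(\omega)|+\eps^\alpha\bigr)\,
\chi_{K_{4\eps}}(\omega).$$
Each $\omega\in K_{4\eps}$ is within $4\eps$ of a zero of $u$.
Therefore $y\mapsto u(\omega+\eps y)$ has $C^\alpha$ norm at most $CB(\omega)$
on the unit ball.
It follows that, for all $\omega$ and all $|h|\le\eps$,
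$$|v(\omega)|\le CB(\omega),\qquad
|v(\omega+h)-2v(\omega)+v(\omega-h)|\le CB(\omega)\,(|h|/\eps)^\alpha.$$
Take $s<a<\alpha$.
By Plancherel's theorem, the sum in \eqref{bern} is at most a constant times
$$\norm v_2^2+\eps^{2a}\int_{|h|\le\eps}
\norm{v(\cdot+h)-2v+v(\cdot-h)}_2^2\,\frac{dh}{|h|^{d+2a}}.$$
Thus $\norm v_{A_p}\le C\eps^{-s}\norm B_2$.

For dyadic $t$ with $\eps^{\alpha-1}\le t\le C$, let $\Omega_t$ be the part of
$K_{4\eps}$ where $t\le|\nabla u|<2t$.
On $\Omega_t$ we have $|u|\le C\eps t$.
Divide $\T^d$ into cubes whose side $\ell$ is comparable to a small constant
times $t^{1/(\alpha-1)}$.
On a cube that meets $\Omega_t$, some partial derivative of $u$ has constant
sign and modulus at least $ct$.
By Fubini's theorem, $\Omega_t$ meets this cube in measure at most
$C\eps\ell^{d-1}$.
Hence $|\Omega_t|\le C\eps\,t^{-1/(\alpha-1)}$, and
$$\int_{K_{4\eps}}|\nabla u|^2
\le C\eps^{2\alpha-2}+C\eps\sum_t t^{2-1/(\alpha-1)}
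\le C(\eps^{2\alpha-2}+\eps).$$
We conclude that $\norm v_{A_p}\le C\eps^{\min(\alpha,3/2)-s}$.
This tends to zero if $s<\frac32$.
If $s=\frac32$, then $v$ is bounded in the reflexive space $A_p$ and tends to
zero uniformly, so it tends to zero weakly.
\end{proof}

Let $\alpha>s$.
For $u\in C^\alpha$ and $f\in\Cc^{p,\alpha}$, define
$u\cdot f\in\Cc^{p,\alpha}$ by $Z_x(u\cdot f)=uZ_xf$.
Its Fourier transform is $u\fhat$.
For $h\in L^q(\R^d)$ put $Z_x^*h=\sum_jh(x+j)e_{-j}$, and define the
\emph{bracket} $[f,h]$ by
$$\ip{[f,h]}{\psi}=\int_I\ip{Z_x^*h}{\psi\,Z_xf}\,dx,\qquad\psi\in A_p.$$
Hirschman's theorem and H\"older's inequality show that $[f,h]\in A_q$.
Furthermore,
\begin{equation}\label{bracket}
[u\cdot f,h]=u\,[f,h],\qquad
\ip{[f,h]}{e_j}=\int_{\R^d}h\,T_jf\quad(j\in\Z^d).
\end{equation}
So $h$ annihilates $\Sf_p(f)$ if and only if $[f,h]=0$.

\begin{lemma}\label{vanish}
Let $\alpha>s$, $f\in\Cc^{p,\alpha}$, $h\in L^q(\R^d)$, and $K=\supp[f,h]$.
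Suppose that $\fhat$ vanishes on $K+\Z^d$, and that it is flat there or that
\eqref{range} holds.
Then $[f,h]=0$.
\end{lemma}

\begin{proof}
Fix $\omega\in K$.
By \eqref{zak} and the uniqueness of Fourier coefficients, $Z_xf(\omega)=0$
for almost every $x$.
In the flat case, differentiating \eqref{zak} gives the same conclusion for
the derivatives of order less than $\alpha$.
Using a countable dense subset of $K$, we see that Lemma~\ref{BP} applies to
$Z_xf$ for almost every $x$.
For smooth $\psi$, dominated convergence now gives
$$\ip{[f,h]}{\psi}=\ip{[f,h]}{\psi\kappa_\eps}
=\int_I\ip{Z_x^*h}{\psi\kappa_\eps Z_xf}\,dx\longrightarrow0.$$
Hence $[f,h]=0$.
\end{proof}

\subsection{Characterization of $M$-invariance in terms of fibers}

We first find a substitute for the range function description of a SIS.

\begin{theorem}\label{member}
Let $\alpha>s$, let $\Phi=\set{\varphi_1,\dots,\varphi_m}\subseteq
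\Cc^{p,\alpha}$, and let $f\in\Cc^{p,\alpha}$.
If \eqref{range} holds, then the following statements are equivalent.
\begin{enumerate}
\item[(a)] $f\in\Sf_p(\Phi)$.
\item[(b)] The set
$E(f)=\set{\omega\in\T^d:\fhat_\omega\notin\Jc_\Phi(\omega)}$ is
$p$-negligible.
\end{enumerate}
The implication {\rm(a)} $\Rightarrow$ {\rm(b)} does not require
\eqref{range}.
\end{theorem}

\begin{proof}
Both directions use the same localization.
Given a nonzero $V\in A_q$ with support $K$, choose $\omega_0\in K$ at which
$\dim\Jc_\Phi$ attains its maximum $r$ over $K$.
After relabeling, the fibers of $\varphi_1,\dots,\varphi_r$ are independent at
$\omega_0$, and hence on a small ball $U$ about $\omega_0$, which we regard as
a subset of $\R^d$.
By maximality,
\begin{equation}\label{local}
\Jc_\Phi(\omega)=\Span\set{(\phihat_i)_\omega:i\le r},
\qquad\omega\in K\cap U.
\end{equation}
Below we may shrink $U$.
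We then fix $\eta\in C_c^\infty(U)$ with $\eta=1$ near $\omega_0$.

\medskip
(a) $\Rightarrow$ (b).
Suppose that $V\ne0$ and $K\subseteq E(f)$.
The fibers of $f,\varphi_1,\dots,\varphi_r$ are independent at $\omega_0$, so
one of their minors of order $r+1$ has no zero in $U$.
By Cramer's rule there are $k_0,\dots,k_r\in\Z^d$ and functions
$c_0,\dots,c_r$ of class $C^\alpha$ on $U$ such that
$$\sum_jc_j\,\fhat(\cdot+k_j)=1,\qquad
\sum_jc_j\,\phihat_i(\cdot+k_j)=0\quad(i\le r).$$
By \eqref{local}, the functions
$u_i=\eta\sum_jc_j\,\phihat_i(\cdot+k_j)\in C^\alpha$ vanish on $K$ for all
$i\le m$.

Let $V_0\ne0$ be a smooth multiple of $V$ with $\eta V_0=V_0$.
A product of more than $\alpha$ factors taken from $u_1,\dots,u_m$ is flat on
$K$, so it annihilates $V_0$ by Lemma~\ref{BP}.
(This use of high powers is due to Herz \cite{Her57}.)
Choose a product $u$, possibly empty, with as many factors as possible subject
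to $V_1=uV_0\ne0$.
Then $u_iV_1=0$ for every $i$.

The functions $w_x=\eta\sum_jc_j\,e_x(\cdot+k_j)$, $x\in I$, are bounded in
$C^\alpha$.
Therefore $Z_x^*h=w_xV_1$ defines a function $h\in L^q(\R^d)$.
By \eqref{zak},
$$[g,h]=\Bigl(\eta\sum_jc_j\,\ghat(\cdot+k_j)\Bigr)V_1,
\qquad g\in\Cc^{p,\alpha}.$$
Thus $[\varphi_i,h]=u_iV_1=0$ for all $i$, whereas $[f,h]=V_1\ne0$.
Hence $f\notin\Sf_p(\Phi)$.

\medskip
(b) $\Rightarrow$ (a).
Suppose that (b) holds and $f\notin\Sf_p(\Phi)$.
By the Hahn--Banach theorem there is an $h\in L^q$ with $[\varphi_i,h]=0$ for
all $i$ and $V=[f,h]\ne0$.
Apply the localization to this $V$.
Choose $r$ coordinates whose minor for the fibers of
$\varphi_1,\dots,\varphi_r$ has no zero in $U$.
There are unique functions $c_1,\dots,c_r$ of class $C^\alpha$ on $U$ such
that
$$y(\omega)=\fhat_\omega-\sum_{i\le r}c_i(\omega)\,(\phihat_i)_\omega$$
vanishes in those coordinates.
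By \eqref{local}, a point $\omega\in K\cap U$ lies in $E(f)$ exactly when
$y(\omega)\ne0$.

The set $\set{\omega\in U:y(\omega)\ne0}$ is open.
If it met $K$, a nonzero smooth multiple of $V$ would be supported in $E(f)$,
contrary to (b).
So $y=0$ on $K\cap U$.
Now put
$$g=\eta\cdot f-\sum_{i\le r}(\eta c_i)\cdot\varphi_i.$$
Then $[g,h]=\eta V$ by \eqref{bracket}, and $\ghat$ vanishes on $K+\Z^d$.
Lemma~\ref{vanish} gives $\eta V=0$, which contradicts $\omega_0\in K$.
\end{proof}

This yields our main result.

\begin{theorem}\label{main}
Let $\Phi$ be a finite subset of $\Cc^{p,\alpha}$, where
$\alpha>d\,|1/p-1/2|$.
If \eqref{range} holds, then the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Sf_p(\Phi)$ is $M$-invariant.
\item[(b)] The defect set $\Delta_M(\Phi)$ is $p$-negligible.
\end{enumerate}
The implication {\rm(a)} $\Rightarrow$ {\rm(b)} does not require
\eqref{range}.
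\end{theorem}

\begin{proof}
Let $M_0$ be a countable dense subgroup of $M$.
Statement (a) holds if and only if $T_\theta\varphi\in\Sf_p(\Phi)$ for all
$\theta\in M_0$ and $\varphi\in\Phi$.
Each set $E(T_\theta\varphi)$ is $F_\sigma$, because it is the set where two
lower semicontinuous, integer-valued dimension functions differ.
By Theorem~\ref{member} and the remark on countable unions in Section~2, it
suffices to prove that
\begin{equation}\label{union}
\Delta_M(\Phi)=\bigcup_{\theta\in M_0}\bigcup_{\varphi\in\Phi}
E(T_\theta\varphi).
\end{equation}

Fix $\omega$, and write $\Jc=\Jc_\Phi(\omega)$ and
$\Jc^\sigma=\Jc_\Phi^\sigma(\omega)$.
Let $D_\theta$ be multiplication by the sequence $\set{e_\theta(k)}_k$.
The fiber of $T_\theta\varphi$ is $e_\theta(\omega)D_\theta\phihat_\omega$.
So $\omega$ lies outside the right-hand side of \eqref{union} exactly when
$D_\theta\Jc\subseteq\Jc$ for all $\theta\in M_0$.

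The natural map $\Jc\to\prod_\sigma\Jc^\sigma$ is injective.
Hence $\dim\Jc=\sum_\sigma\dim\Jc^\sigma$ if and only if
$\Jc^\sigma\subseteq\Jc$ for every $\sigma$, and in that case $\Jc$ is the
direct sum of finitely many $\Jc^\sigma$.
Since $D_\theta$ is scalar on each $\Jc^\sigma$, it then preserves $\Jc$.

Conversely, suppose that every $D_\theta$, $\theta\in M_0$, preserves $\Jc$.
The corresponding sequences span a unital algebra of functions on $\Z^d/M^*$
that separates points.
So each $\chi_\sigma$ is a pointwise limit of elements of this algebra.
A finite-dimensional space of sequences is closed under pointwise limits, and
therefore $\Jc^\sigma\subseteq\Jc$.
This proves \eqref{union}.
\end{proof}

\subsection{Implications for frequency support}

For one generator the criterion does not depend on $p$, and \eqref{range} can
be dropped.

\begin{theorem}\label{principal}
Let $1\le p<\infty$, $\alpha>s$, and $\varphi\in\Cc^{p,\alpha}$.
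Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Sf_p(\varphi)$ is $M$-invariant.
\item[(b)] $\phihat(\omega)\,\phihat(\omega+k)=0$ for all $\omega\in\R^d$ and
$k\in\Z^d\setminus M^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b).
The defect set consists of the points where the fiber of $\varphi$ has nonzero
entries in two different cosets.
It is open, and it is $p$-negligible by Theorem~\ref{main}, so it is empty.

\medskip
(b) $\Rightarrow$ (a).
Let $f=T_\theta\varphi$ with $\theta\in M$, let $h\in L^q$ satisfy
$[\varphi,h]=0$, and put $K=\supp[f,h]$.
Suppose that $\phihat$ is not flat at some $\omega_0\in K+\Z^d$.
Then $\phihat\ne0$ on a dense subset of a small ball $U$ about $\omega_0$.
By (b) and continuity, $\phihat(\cdot+k)=0$ on $U$ for every $k\notin M^*$.
Hence $\eta\cdot f=(\eta e_\theta)\cdot\varphi$, and so $\eta[f,h]=0$, for all
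$\eta\in C_c^\infty(U)$.
This contradicts the choice of $\omega_0$.

Thus $\fhat=e_\theta\phihat$ is flat on $K+\Z^d$, and $[f,h]=0$ by
Lemma~\ref{vanish}.
By the Hahn--Banach theorem, $f\in\Sf_p(\varphi)$.
\end{proof}

\begin{corollary}
Let $1\le p<\infty$, and let $\Phi$ be a finite, nonempty set of nonzero
compactly supported functions in $L^p(\R^d)$.
If $\Sf_p(\Phi)$ is $M$-invariant, then the index $[M:\Z^d]$ is finite and
divides $r=\max_\omega\dim\Jc_\Phi(\omega)$.
In particular, $M=\Z^d$ when $\Phi$ has one element.
\end{corollary}

\begin{proof}
The generators lie in every $\Cc^{p,\alpha}$ and have real analytic Fourier
transforms.
So each of the functions $\dim\Jc_\Phi$ and $\dim\Jc_\Phi^\sigma$ attains its
maximum on a dense open subset of $\R^d$.
Integer translations of $\omega$ permute the cosets transitively, so the
maximum $r_0\ge1$ of $\dim\Jc_\Phi^\sigma$ does not depend on $\sigma$.
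Unless the number of cosets is finite and equal to $r/r_0$, the defect set
contains a nonempty open set, which Theorem~\ref{main} forbids.
Finally, $\Z^d/M^*$ is the dual group of $M/\Z^d$.
\end{proof}

\section{Sharpness of the Characterization}

In this section we show that the numerical hypotheses of Theorem~\ref{main}
cannot be relaxed.

\subsection{H\"older functions without spectral synthesis}

For $p=d=1$ the following result is due to Kahane \cite{Kah67}.
We use Malliavin's distributions $\delta^{(k)}(g)$ \cite{Mal59} with a random
function $g$, an idea that also goes back to Kahane; see \cite{Kah70}.
The function $g$ will be very rough and $k$ very large.
We then smooth $g^k$ away from its zeros.

\begin{theorem}\label{nonsynthesis}
Let $1\le p<2$ and $0<\alpha<s$.
Then there exist $R\in A_p\cap C^\alpha$ and $V\in A_q$ such that $R=0$ on
$\supp V$ and $\ip VR\ne0$.
\end{theorem}

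\begin{proof}
Choose an integer $k\ge2$ and $\beta,\tau\in(0,1)$ such that
\begin{equation}\label{param}
\beta(k+\tfrac12)<s,\qquad
\tau^2\bigl(s-\beta(k-\tfrac12)\bigr)<\beta,\qquad
\alpha<\beta k\tau^2.
\end{equation}
To do so, take $k$ large and $\tau$ close to $1$.
The last two inequalities then hold for $\beta=s/(k+\frac12)$, and we decrease
$\beta$ slightly.
Set
$$N_n=2^{n^2},\qquad L_n=N_n/N_{n-1}=2^{2n-1},\qquad a_n=N_n^{-\beta}.$$
There is a constant $C_0$ with $\sum_{j\ge n}a_j\le C_0a_n$ for all $n$.
We write $A\lessapprox B$ if $A\le C^{n+1}B$ for a nonrandom $C$ independent of
$n$.
For example, $a_{n-1}\lessapprox a_n$.
A nonnegative sequence that is $\lessapprox N_n^{-c}$ for some $c>0$ is
summable.

\medskip
\emph{Step 1. The function $g$.}
Let $\Dc_n=\set{0,\dots,L_n-2}^d$.
The sums $\sum_{n\ge1}\delta_n/N_n$ with $\delta_n\in\Dc_n$ form a compact set
of measure $\prod_n(1-1/L_n)^d>0$.
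Let $\mu$ be normalized Lebesgue measure on this set.
Under $\mu$ the digits $\delta_n$ are independent and uniformly distributed.

For a point $\omega$ of this set, $N_{n-1}\omega$ lies modulo $\Z^d$ in the
cube $L_n^{-1}(\delta_n+[0,1-1/L_{n+1}]^d)$.
The cubes belonging to different digits are at distance at least
$1/(L_nL_{n+1})$ in $\T^d$.
Choose smooth functions $0\le w_{n,\delta}\le1$ on $\T^d$, $\delta\in\Dc_n$,
with disjoint supports, equal to $1$ on the corresponding cubes, and with
derivatives of each fixed order $\lessapprox1$.

Let $X_0$ and $X_{n,\delta}$ be independent random variables with a common
smooth density $\rho$ that is positive on $(-1,1)$ and zero elsewhere.
Define
$$g_n(\omega)=X_0+\sum_{j=1}^na_j\sum_{\delta\in\Dc_j}
X_{j,\delta}\,w_{j,\delta}(N_{j-1}\omega),\qquad g=\lim_ng_n.$$
On $\supp\mu$ we have $g=X_0+\sum_ja_jX_{j,\delta_j}$.
Integer dilations preserve the $A_1$ norm, so for each fixed multi-index $\nu$,
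\begin{equation}\label{gn}
\norm{g_n-g_{n-1}}_{A_1}\lessapprox a_n,\qquad
\norm{\partial^\nu(g_n-g_{n-1})}_\infty\lessapprox a_nN_n^{|\nu|}.
\end{equation}
In particular $g_n\to g$ in $A_1$, and $\norm g_{A_1}$ has a nonrandom bound.
Also $|g-g_n|\le C_0a_{n+1}$.
Because of the term $X_0$,
\begin{equation}\label{level}
\E\,\bigl|\set{\omega\in\T^d:|g_n(\omega)|\le t}\bigr|\le Ct,\qquad t>0,
\end{equation}
and the same holds for $g$.

\medskip
\emph{Step 2. The distribution $V$.}
Fix $0<\eps<s-\beta(k+\frac12)$.
Choose $\lambda\in(0,1)$ with $(1-\lambda^2)(d+\beta)<\eps$, and then an
integer $J$ with $\beta(J(1-\lambda^2)-k-1)\ge d$.
Let $\psi\in C_c^\infty(-1,1)$ have integral $1$ and vanishing moments of
orders $1,\dots,J-1$.
Put $\psi_n(t)=a_n^{-1}\psi(t/a_n)$ and
$$V_n=\psi_n^{(k)}(g)\,\mu,\qquad H_n=\psi_n^{(k)}-\psi_{n-1}^{(k)},
\qquad W_n=V_n-V_{n-1}=H_n(g)\,\mu.$$
The function $H_n$ is supported in $[-a_{n-1},a_{n-1}]$ and bounded by
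$Ca_n^{-k-1}$.
By \eqref{level},
\begin{equation}\label{two}
\E\norm{W_n}_{A_2}\lessapprox a_n^{-k-1/2}.
\end{equation}
We claim that
\begin{equation}\label{infty}
\E\norm{W_n}_{A_\infty}\lessapprox a_n^{-k-1/2}N_n^{-d/2+\eps}.
\end{equation}

It suffices to consider $n$ so large that $n'=\lfloor\lambda n\rfloor\le n-2$.
Let $m=C_1n$, where the integer $C_1\ge2$ is chosen so that
$a_n^{-k-2}a_m\le N_n^{-d}$.
Then $|H_n(g)-H_n(g_m)|\le CN_n^{-d}$.
Fix $\xi\in\Z^d$, and define random functions on $\R$ by $F_m=H_n$ and
\begin{equation}\label{rec}
F_{j-1}(t)=\frac1{\#\Dc_j}\sum_{\delta\in\Dc_j}
e^{-2\pi i\xi\cdot\delta/N_j}\,F_j(t+a_jX_{j,\delta}).
\end{equation}
By independence of the digits, the Fourier coefficient of $H_n(g_m)\mu$ at
$\xi$ is $F_0(X_0)$ times a factor of modulus at most $1$, which comes from
the digits beyond the $m$th.
Note that $F_0$ depends only on $\xi$ modulo $N_m\Z^d$.

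Fix $r\ge2$ with $dC_1^2/r<\eps/2$, and put
$\Gamma_j=\sup_t(\E|F_j(t)|^r)^{1/r}$.
The function $F_j$ depends only on the variables $X_{i,\delta}$ with $i>j$.
It is an average, with unimodular coefficients, of translates of $H_n$ by at
most $C_0a_{j+1}$.
Hence $\Gamma_{n'}\le Ca_n^{-k-1}$, and for $j\le n'$ the function $F_j$
vanishes outside $[-Ca_{j+1},Ca_{j+1}]$.

Let $1\le j\le n'$, and condition on the variables with index $i>j$.
The terms of \eqref{rec} are then independent.
To bound their means, integrate by parts $k$ times and use that
$\psi_n-\psi_{n-1}$ annihilates polynomials of degree less than $J$.
This gives
$$\sup_t\Bigl|\int H_n(t+a_jy)\,\rho(y)\,dy\Bigr|
\le Ca_{n-1}^J\,a_j^{-J-k-1}\lessapprox N_n^{-d},$$
and the same bound follows with $F_j$ in place of $H_n$.

For the centered terms we use Rosenthal's inequality \cite{Ros70}: independent
random variables $Y_\delta$ with mean zero satisfy
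$$\Bigl\|\sum_\delta Y_\delta\Bigr\|_r\le
C_r\Bigl(\sum_\delta\norm{Y_\delta}_2^2\Bigr)^{1/2}
+C_r\Bigl(\sum_\delta\norm{Y_\delta}_r^r\Bigr)^{1/r}.$$
For $\gamma\in\set{2,r}$, the conditional $L^\gamma$ norm of
$F_j(t+a_jX_{j,\delta})$ is at most
$$\Bigl(\frac C{a_j}\int_{|y|\le Ca_{j+1}}|F_j(y)|^\gamma\,dy
\Bigr)^{1/\gamma}.$$
By Minkowski's inequality, this random variable has $L^r$ norm at most
$C(a_{j+1}/a_j)^{1/\gamma}\Gamma_j$.
Now $\#\Dc_j$ is comparable to $L_j^d$, the ratio $a_{j+1}/a_j$ is comparable
to $L_j^{-\beta}$, and $\beta<d$.
So the contribution of $\gamma=2$ dominates, and
$$\Gamma_{j-1}\le CL_j^{-(d+\beta)/2}\,\Gamma_j+C^{n+1}N_n^{-d}.$$
Iterating from $j=n'$ down to $j=1$, we obtain
$$\Gamma_0\lessapprox a_n^{-k-1}N_n^{-\lambda^2(d+\beta)/2}+N_n^{-d}
\lessapprox a_n^{-k-1/2}N_n^{-d/2+\eps/2},$$
uniformly in $\xi$.
Taking the maximum of $|F_0(X_0)|$ over the $N_m^d$ residue classes increases
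the $L^r$ bound by a factor of at most $N_m^{d/r}\le N_n^{\eps/2}$.
This proves \eqref{infty}.

Since $\norm W_{A_q}\le\norm W_{A_2}^{2/q}\norm W_{A_\infty}^{1-2/q}$ and
$\frac d2(1-\frac2q)=s$, estimates \eqref{two} and \eqref{infty} give
$$\E\norm{W_n}_{A_q}\lessapprox N_n^{\beta(k+1/2)-s+\eps}.$$
The exponent is negative.
So $V_n$ converges in $A_q$, almost surely and in mean, to a distribution $V$.
Clearly $\supp V\subseteq\set{g=0}$.

For all $\omega\in\supp\mu$ the variable $g(\omega)$ has the same continuous
density $\rho_*$.
We have $\rho_*(0)>0$, because $|g(\omega)-X_0|<1$ with positive probability.
As $\norm{g^k}_{A_p}$ has a nonrandom bound,
$$\E\ip V{g^k}=\lim_n\int t^k\psi_n^{(k)}(t)\,\rho_*(t)\,dt
=(-1)^kk!\,\rho_*(0)\ne0.$$
Thus $\ip V{g^k}\ne0$ with positive probability.

\medskip
\emph{Step 3. The function $R$.}
Take $\vartheta\in C_c^\infty(\R)$ equal to $1$ on $[-2C_0,2C_0]$.
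For $n\ge1$ write $\ell=\lfloor\tau n\rfloor\le n-1$, and define
$$u_n=(g_n^k-g_{n-1}^k)\,\vartheta(g_\ell/a_\ell),\qquad
R=g_0^k+\sum_{n\ge1}u_n.$$
Put $v_i=(g_\ell/a_\ell)^i\,\vartheta(g_\ell/a_\ell)$.
Factoring out $g_n-g_{n-1}$ and expanding about $g_\ell$, we write $u_n$ as a
linear combination, with coefficients depending only on $k$, of the functions
\begin{equation}\label{terms}
a_\ell^{k-1}\,(g_n-g_{n-1})
\Bigl(\frac{g_n-g_\ell}{a_\ell}\Bigr)^{i_1}
\Bigl(\frac{g_{n-1}-g_\ell}{a_\ell}\Bigr)^{i_2}v_i,
\qquad i+i_1+i_2=k-1.
\end{equation}

Since $\beta<1$, estimate \eqref{gn} gives
$\norm{\partial^\nu g_\ell}_\infty\lessapprox a_\ell N_\ell^{|\nu|}$ for
$|\nu|\ge1$.
Hence $\norm{\partial^\nu v_i}_\infty\lessapprox N_\ell^{|\nu|}$ for every
$\nu$.
By \eqref{gn} and \eqref{terms},
$\norm{\partial^\nu u_n}_\infty\lessapprox a_\ell^kN_n^{|\nu|}$, and
interpolation yields
\begin{equation}\label{holder}
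\norm{u_n}_{C^\alpha}\lessapprox a_\ell^kN_n^\alpha
\lessapprox N_n^{\alpha-\beta k\tau^2}.
\end{equation}

The function $v_i$ is supported where $|g_\ell|\le Ca_\ell$.
Applying \eqref{bern} with $a=d$ at the scale $1/N_\ell$, and then
\eqref{level}, we get $\E\norm{v_i}_{A_p}\lessapprox N_\ell^sa_\ell^{1/2}$.
The other factors in \eqref{terms} are estimated in $A_1$ by \eqref{gn}.
Therefore
\begin{equation}\label{Ap}
\E\norm{u_n}_{A_p}\lessapprox a_na_\ell^{k-1/2}N_\ell^s
\le N_n^{-\beta+\tau^2(s-\beta(k-1/2))}.
\end{equation}

By \eqref{param}, the exponents in \eqref{holder} and \eqref{Ap} are negative.
So almost surely $R\in C^\alpha\cap A_p$, and the series
$$g^k-R=\sum_{n\ge1}(g_n^k-g_{n-1}^k)\bigl(1-\vartheta(g_\ell/a_\ell)\bigr)$$
converges uniformly and in $A_p$.
On $\set{g=0}$ we have $|g_\ell|\le C_0a_\ell$.
Each term is therefore a smooth function that vanishes near $\set{g=0}$.
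It follows that $R=0$ on $\supp V$ and that $\ip VR=\ip V{g^k}$, which is
nonzero with positive probability.
\end{proof}

\subsection{Failure of the rank criterion}

Let $M\ne\Z^d$, and fix $k_0\in\Z^d\setminus M^*$.
For continuous $u,v\in A_p$ with compact support in $(0,1)^d$, let
$\varphi[u,v]$ be the function whose Fourier transform is
$$u(\omega)+v(\omega-k_0).$$
On $I$ we have $Z_x\varphi[u,v]=e_{-x}\,(u+e_{-x}(k_0)v)$.
Hence, for supports in a fixed compact subset of the cube,
$\norm{\varphi[u,v]}_p$ is comparable to $\norm u_{A_p}+\norm v_{A_p}$.
Also $\varphi[u,v]\in\Cc^{p,\alpha}$ if $u,v\in C^\alpha$.
Its fiber at $\omega\in I$ has the entries $u(\omega)$ and $v(\omega)$ in the
positions $0$ and $k_0$, and is zero elsewhere.

The spaces $\Sf_p(\varphi[u,0])$ and $\Sf_p(\varphi[0,v])$ are
translation-invariant, since each $e_\theta$ agrees on the frequency support
of the generator with a smooth periodic function.

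\begin{theorem}\label{sharp}
Let $M\ne\Z^d$.
\begin{enumerate}
\item[(a)]
If $1\le p<2$ and $0<\alpha<s$, then there are sets
$\Phi,\Phi'\subseteq\Cc^{p,\alpha}$, each of two bandlimited functions, with
$\Jc_\Phi(\omega)=\Jc_{\Phi'}(\omega)$ for every $\omega$ and
$\Delta_M(\Phi)=\emptyset$, such that $\Sf_p(\Phi')$ is translation-invariant
and $\Sf_p(\Phi)$ is not $M$-invariant.

\item[(b)]
If \eqref{range} fails, then such sets exist within the Schwartz class.

\item[(c)]
If $2<p<\infty$ and $0<\alpha<s$, then there is a bandlimited
$\varphi\in\Cc^{p,\alpha}$ such that $\Sf_p(\varphi)$ is translation-invariant
although its defect set is open and nonempty.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $R$ and $V$ from Theorem~\ref{nonsynthesis}.
After a smooth partition of unity and a translation, we may assume that $R$
has compact support in $(0,1)^d$.
Choose $u\in C_c^\infty((0,1)^d)$ that vanishes to infinite order on $\supp V$
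and has no zero in $\supp R\setminus\supp V$.
Then $uV=0$.
Let
$$\Phi=\set{\varphi[R,R],\,\varphi[u,0]},\qquad
\Phi'=\set{\varphi[0,R],\,\varphi[u,0]}.$$
Where $R\ne0$ we have $u\ne0$, and both fiber spaces consist of all sequences
supported in $\set{0,k_0}$.
Where $R=0$, both are spanned by the fiber of $\varphi[u,0]$.
So the fiber spaces agree and the defect set is empty.
The space $\Sf_p(\Phi')$ is translation-invariant by the preceding remark.

Take $\zeta\in C_c^\infty((0,1)^d)$ equal to $1$ on the supports of $R$ and
$u$.
The functional
$$\mathcal L(f)=\ip{V}{\zeta\fhat-\zeta\fhat(\cdot+k_0)}$$
is bounded on $L^p(\R^d)$ and annihilates the integer translates of $\Phi$.
Choose $\theta\in M$ with $e_\theta(k_0)\ne1$.
For $j\in\Z^d$,
$$\mathcal L\bigl(T_{\theta+j}\,\varphi[R,R]\bigr)
=(1-e_\theta(k_0))\,\ip V{e_je_\theta R}.$$
If $\Sf_p(\Phi)$ were $M$-invariant, these numbers would all vanish.
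Then $\ip V{\psi e_\theta R}=0$ for every smooth periodic $\psi$, and the
choice $\psi=\zeta e_{-\theta}$ contradicts $\ip VR\ne0$.

\medskip
(b) Here $d\ge3$, and either $q=\infty$ or $q(d-3)>2d$.
We use Schwartz's example \cite{Sch48}.
Let $\Sigma=\set{|\omega-c|=t}$ be a sphere in $(0,1)^d$, and let $\ip V\psi$
be the integral over $\Sigma$ of the normal derivative of $\psi$.
By stationary phase, $\widehat V(\xi)=O(|\xi|^{1-(d-1)/2})$, so $V\in A_q$.
Let $R\in C_c^\infty((0,1)^d)$ equal $|\omega-c|^2-t^2$ near $\Sigma$.
Then $R=0$ on $\Sigma$ and $\ip VR\ne0$, and the proof of (a) applies.

\medskip
(c) Let $z_L(\omega)=e^{\pi iL|\omega|^2}$.
For $\psi\in C_c^\infty((0,1)^d)$, the formula for the Fourier transform of
$\overline{z_L}$ gives
$\norm{\psi\overline{z_L}}_{A_\infty}\le C_\psi L^{-d/2}$.
Interpolating with $A_2$,
\begin{equation}\label{chirp}
\norm{\psi\overline{z_L}}_{A_p}\le C_\psi L^{-s}.
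\end{equation}
Fix $\alpha<a<s$ and a nonzero $\zeta\in C_c^\infty((0,1)^d)$.
By \eqref{chirp} we can choose numbers $L_j\ge1$ inductively so that
$L_{j+1}\ge(j+1)L_j$ and
$$\Bigl\|L_j^a\,\overline{z_{L_j}}\;\zeta\sum_{i<j}L_i^{-a}z_{L_i}
\Bigr\|_{A_p}\le\frac1j.$$
Then $u=\zeta\sum_iL_i^{-a}z_{L_i}$ belongs to $C^\alpha$, and hence to $A_p$
because $p>2$.
Let $\varphi=\varphi[u,\zeta]$ and $S=\Sf_p(\varphi)$.

Let $w_j$ be a smooth periodic function equal to $L_j^a\overline{z_{L_j}}$ on
$\supp\zeta$.
Then $\varphi[w_ju,w_j\zeta]\in S$, and $w_j\zeta\to0$ in $A_p$ by
\eqref{chirp}.
Also $w_ju\to\zeta$ in $A_p$: the terms with $i<j$ contribute at most $1/j$,
and the sum of those with $i>j$ tends to zero uniformly.
Hence $u\not\equiv0$ and $\varphi[\zeta,0]\in S$.

The series for $u$ converges in $A_p$, so
$\varphi[u,0]\in\Sf_p(\varphi[\zeta,0])$.
Therefore $S$ is generated by $\varphi[\zeta,0]$ and $\varphi[0,\zeta]$, and
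it is translation-invariant.
The defect set of $\varphi$ is $\set{u\ne0}$.
\end{proof}

Part (c) is related to the theorem of Atzmon and Olevskii \cite{AO96} that the
integer translates of one function can span $L^p(\R)$ when $p>2$.

\begin{remark}
The same generators show that invariance depends on $p$.
Let $d=1$, $k_0=1$, and let $K\subseteq(0,1)$ be compact.
Choose $\zeta,u\in C_c^\infty(0,1)$ such that $\zeta=1$ near $K$ and $K$ is the
zero set of $u$ in $\supp\zeta$.
The Schwartz functions $\varphi[\zeta,\zeta]$ and $\varphi[u,0]$ have defect
set $K$ for every $M\ne\Z$.
By Theorem~\ref{main}, the space they generate in $L^p(\R)$ is
translation-invariant if $K$ is $p$-negligible, and otherwise admits only
integer translations.

A single point gives the example mentioned in the introduction.
For $p>2$ there are $p$-negligible compact sets of positive measure
\cite{New64}.
So even for Schwartz generators, \eqref{rank} may fail on a set of positive
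measure in a translation-invariant subspace of $L^p(\R)$.
\end{remark}

\section{The Critical Exponent}

Theorems~\ref{main} and~\ref{sharp} determine the range of $p$ exactly,
including its endpoint, and identify $s$ as the critical regularity.
We have not treated generators whose regularity is exactly $s$.
For $p=2$, where $s=0$, no regularity is needed \cite{ACHKM10}, \cite{ACP11}.

\begin{thebibliography}{ACHKM10}

\bibitem[ACHKM10]{ACHKM10}
A.~Aldroubi, C.~Cabrelli, C.~Heil, K.~Kornelson, and U.~Molter,
\emph{Invariance of a shift-invariant space},
J. Fourier Anal. Appl. \textbf{16} (2010), 60--75.

\bibitem[AST01]{AST01}
A.~Aldroubi, Q.~Sun, and W.-S.~Tang,
\emph{$p$-frames and shift invariant subspaces of $L^p$},
J. Fourier Anal. Appl. \textbf{7} (2001), 1--21.

\bibitem[ASW10]{ASW10}
A.~Aldroubi, Q.~Sun, and H.~Wang,
\emph{Uncertainty principles and Balian--Low type theorems in principal
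shift-invariant spaces}, arXiv:1008.4296.

\bibitem[ACP10]{ACP10}
M.~Anastasio, C.~Cabrelli, and V.~Paternostro,
\emph{Extra invariance of shift-invariant spaces on LCA groups},
J. Math. Anal. Appl. \textbf{370} (2010), 530--537.

\bibitem[ACP11]{ACP11}
M.~Anastasio, C.~Cabrelli, and V.~Paternostro,
\emph{Invariance of a shift-invariant space in several variables},
Complex Anal. Oper. Theory \textbf{5} (2011), 1031--1050.

\bibitem[AO96]{AO96}
A.~Atzmon and A.~Olevskii,
\emph{Completeness of integer translates in function spaces on $\R$},
J. Approx. Theory \textbf{87} (1996), 291--327.

\bibitem[BHM19]{BHM19}
D.~Barbieri, E.~Hern\'andez, and C.~A.~Mosquera,
\emph{Extra invariance of principal shift invariant spaces and the Zak
transform}, arXiv:1904.10538.

\bibitem[Beu51]{Beu51}
A.~Beurling, \emph{On a closure problem},
Ark. Mat. \textbf{1} (1951), 301--303.

\bibitem[dBDR94]{dBDR94}
C.~de~Boor, R.~A.~DeVore, and A.~Ron,
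\emph{The structure of finitely generated shift-invariant spaces in
$L_2(\R^d)$}, J. Funct. Anal. \textbf{119} (1994), 37--78.

\bibitem[CMP20]{CMP20}
C.~Cabrelli, C.~A.~Mosquera, and V.~Paternostro,
\emph{Extra-invariance of group actions}, arXiv:1912.12478.

\bibitem[HNP15]{HNP15}
D.~P.~Hardin, M.~C.~Northington~V, and A.~M.~Powell,
\emph{A sharp Balian--Low uncertainty principle for shift-invariant spaces},
arXiv:1510.04855.

\bibitem[Hel64]{Hel64}
H.~Helson, \emph{Lectures on Invariant Subspaces},
Academic Press, New York, 1964.

\bibitem[Her57]{Her57}
C.~S.~Herz, \emph{A note on the span of translations in $L^p$},
Proc. Amer. Math. Soc. \textbf{8} (1957), 724--727.

\bibitem[Hir59]{Hir59}
I.~I.~Hirschman, Jr., \emph{On multiplier transformations},
Duke Math. J. \textbf{26} (1959), 221--242.

\bibitem[Jia97]{Jia97}
R.-Q.~Jia, \emph{Shift-invariant spaces on the real line},
Proc. Amer. Math. Soc. \textbf{125} (1997), 785--793.

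\bibitem[Kah67]{Kah67}
J.-P.~Kahane, \emph{Sur le th\'eor\`eme de Beurling--Pollard},
Math. Scand. \textbf{21} (1967), 71--79.

\bibitem[Kah70]{Kah70}
J.-P.~Kahane, \emph{S\'eries de Fourier absolument convergentes},
Springer, Berlin, 1970.

\bibitem[LO11]{LO11}
N.~Lev and A.~Olevskii,
\emph{Wiener's `closure of translates' problem and Piatetski-Shapiro's
uniqueness phenomenon}, Ann. of Math. (2) \textbf{174} (2011), 519--541.

\bibitem[Mal59]{Mal59}
P.~Malliavin,
\emph{Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens
non compacts}, Publ. Math. IH\'ES \textbf{2} (1959), 61--68.

\bibitem[New64]{New64}
D.~J.~Newman, \emph{The closure of translates in $l^p$},
Amer. J. Math. \textbf{86} (1964), 651--667.

\bibitem[Pol51]{Pol51}
H.~Pollard, \emph{The closure of translations in $L^p$},
Proc. Amer. Math. Soc. \textbf{2} (1951), 100--104.

\bibitem[Ros70]{Ros70}
H.~P.~Rosenthal,
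\emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent
random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem[Sch48]{Sch48}
L.~Schwartz,
\emph{Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non
compacts}, C. R. Acad. Sci. Paris \textbf{227} (1948), 424--426.

\bibitem[SW11]{SW11}
H.~\v{S}iki\'c and E.~N.~Wilson,
\emph{Lattice invariant subspaces and sampling},
Appl. Comput. Harmon. Anal. \textbf{31} (2011), 26--43.

\bibitem[TW11]{TW11}
R.~Tessera and H.~Wang,
\emph{Uncertainty principles in finitely generated shift-invariant spaces with
additional invariance}, arXiv:1111.3990.

\end{thebibliography}

\end{document}
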